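\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\pE}{\tilde{\mathbf E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[1]{\langle #1\rangle}
\allowdisplaybreaks

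\title{Sharp Tradeoffs for Robust Sparse Mean Estimation\\ without Light Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sparse mean estimation when an $\eps$-fraction of the samples is adversarial and the covariance is unknown. Diakonikolas, Kane, Karmalkar, Pensia, and Pittas obtained error $O(\eps^{1-1/t})$ from $(tk\log d)^{O(t)}/\eps^{2-2/t}$ samples, for distributions with certifiably bounded $t$-th moments and subexponential tails. We show that the tail condition can be replaced by a bound on any single moment of order $q>t$ of the coordinates. For $q=2t$ our algorithm uses
\[
O\big(k^t\log d+(k\log d+\log(1/\gamma))/\eps^{2-2/t}\big)
\]
samples and fails with probability $\gamma$. With no tail condition at all, the same error is achievable in polynomial time from a number of samples that is logarithmic in $d$, though exponential in $\poly(k)$. We also give a tradeoff between running time, sample size and error. For subgaussian distributions it matches a new low-degree lower bound up to factors that depend only on $t$.
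\end{abstract}

\section{Introduction}\label{sec:intro}

A robust estimator should remain accurate when a constant fraction of its input is arbitrary. Efficient estimators with dimension-independent error were first found in \cite{DKKLMS16,LRV16}, and the Sum-of-Squares (SoS) method later made it possible to exploit higher moments \cite{HL18,KSS18}. We work in the usual model of this literature.

\begin{definition}[Strong Contamination Model]
An $\eps$-corrupted sample of size $n$ from $D$ is produced by drawing $n$ independent points from $D$ and letting an adversary, who sees all of them, replace at most $\eps n$ of them arbitrarily.
\end{definition}

In robust \emph{sparse} mean estimation, the mean of a distribution on $\R^d$ has at most $k$ nonzero coordinates, and the sample size should depend only logarithmically on $d$. The main theorem of \cite{DKKPP22} gives error $O(\eps^{1-1/t})$ for this task without knowledge of the covariance. It assumes that the $t$-th moments are certifiably bounded in sparse directions and that the tails are subexponential. The accompanying lower bound shows that $k^{\Omega(t)}$ samples are needed in the Statistical Query (SQ) model.

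Two questions are left by this result. The tail assumption is not needed information-theoretically, so how much of it does an efficient algorithm need? And what is the exact sample complexity, as a function of $k$, $d$, $\eps$, the target error and the running time? We answer the second question, relative to low-degree tests, and most of the first.

\subsection{Our Results}

Let $\cU_k$ be the set of $k$-sparse unit vectors. As in \cite{DKKPP22}, we allow an arbitrary mean and measure error in the following norm.

\begin{definition}[$(2,k)$-norm]
For $x\in\R^d$, let $\|x\|_{2,k}=\max_{v\in\cU_k}\ip{v,x}$.
\end{definition}

If $\mu$ is $k$-sparse, keeping the $k$ largest entries of $\widehat\mu$ gives $\ell_2$-error at most $3\|\widehat\mu-\mu\|_{2,k}$ \cite[Fact 2.1]{DKKPP22}.

We call $D$ \emph{$(\sigma,t)$-certifiably bounded in $k$-sparse directions} if SoS of degree $O(t)$ certifies $\E\ip{v,X-\mu}^t\le\sigma^t$ for $v\in\cU_k$ (Definition~\ref{def:cert}). The hypothesis of \cite{DKKPP22} implies this with $\sigma=M^{1/t}$. Throughout, $t\ge2$ is even, $d\ge2$, $\eps\le1/200$ and $0<\gamma\le 1/2$. The letter $C$ and the notation $O(\cdot)$ hide universal constants, which in particular do not depend on $t$.

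\begin{theorem}[Robust Sparse Mean Estimation with Heavy Tails]\label{thm:main}
Let $D$ have mean $\mu$ and be $(\sigma,t)$-certifiably bounded in $k$-sparse directions. Suppose that $\E|X_j-\mu_j|^q\le\nu^q$ for all $j\in[d]$, where $t<q\le2t$ and $\nu\ge\sigma$. There is an algorithm that, given $\eps,\gamma,k,t,q,\nu$ and an $\eps$-corrupted sample of size
\[
n\ \ge\ C\Big(\frac{k\nu^2}{\sigma^2}\Big)^{\frac{tq}{2(q-t)}}\log d\ +\ C\,\frac{k\log d+\log(1/\gamma)}{\eps^{2-2/t}},
\]
runs in time $\poly(n)\,d^{O(t)}$ and with probability $1-\gamma$ outputs $\widehat\mu$ with $\|\widehat\mu-\mu\|_{2,k}=O(\sigma\eps^{1-1/t})$.
\end{theorem}

For $q=2t$ the first term is $(k\nu^2/\sigma^2)^t\log d$ and does not involve $\eps$. The second term is, up to the distinction between $\log d$ and $\log(d/k)$, what one needs to reach this error for a Gaussian without outliers. Subexponential tails give $\nu=\max\{\sigma,O(t)\}$, so Theorem~\ref{thm:main} contains \cite[Theorem 1.4]{DKKPP22}. That theorem uses $(tk\log d)^{O(t)}\max\{1,\sigma^{-2t}\}/\eps^{2-2/t}$ samples and time $\poly((nd)^{t^2})$, and takes $t$ to be a power of two.

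The result is also new for $t=2$. There the best previous bound was $O((k^2\log d+\log(1/\gamma))/\eps)$, under bounded fourth moments of the coordinates \cite{DKLP22}. We obtain $O(k^2\log d+(k\log d+\log(1/\gamma))/\eps)$ under the same assumption, and $\poly(k,\log d,1/\eps)$ samples under a moment of any fixed order $q>2$.

Theorem~\ref{thm:main} is the case $r=1$ of a bound that holds at every sample size and trades time for samples.

\begin{theorem}[Tradeoff between Time, Samples and Error]\label{thm:tradeoff}
Let $1\le r\le k$ be an integer and $L=r\log(ed/r)$. Let $D$ be $(\sigma,t)$-certifiably bounded in $k$-sparse directions, and suppose that $\E|\ip{u,X-\mu}|^q\le\nu^q$ for all $u\in\cU_r$, where $t<q\le2t$ and $\nu\ge\sigma$. Given these parameters and an $\eps$-corrupted sample of size $n\ge C(L+\log(1/\gamma))$, one can compute in time $\poly(n)\,d^{O(rt)}$ a vector $\widehat\mu$ such that, with probability $1-\gamma$,
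\[
\|\widehat\mu-\mu\|_{2,k}\le C\Big(\sigma+\nu\sqrt{\tfrac kr}\,\big(\tfrac Ln\big)^{\frac1t-\frac1q}\Big)\Big(\eps^{1-1/t}+\sqrt{\tfrac{L+\log(1/\gamma)}{n}}\Big)+C\sigma\sqrt{\tfrac{k\log(ed/r)}{n}} .
\]
\end{theorem}

We next drop the tail assumption entirely.

\begin{theorem}[No Tail Assumption]\label{thm:notail}
Let $D$ be $(\sigma,t)$-certifiably bounded in $k$-sparse directions, with $\sigma$ known. In time $\poly(n)\,d^{O(t)}$ and with probability $1-\gamma$, one can achieve each of the following in the $(2,k)$-norm.
\begin{enumerate}[label=(\alph*)]
\item Error $O(\sigma\eps^{1-1/t})$, if $n\ge 2^{(Ck)^{t/2}}\log(d)/\eps+C(k\log d+\log(1/\gamma))/\eps^{2-2/t}$.
\item Error $O(\sigma\eps^{1-1/t'})$ for any even $2\le t'<t$, if $n\ge Ck^{a}\log d+C(k\log d+\log(1/\gamma))/\eps^{2-2/t'}$, where $a=\max\{t',\,tt'/(2t-2t')\}$.
\end{enumerate}
\end{theorem}

To our knowledge, part (a) gives the first algorithm, even for $t=2$, that has dimension-independent optimal error, $O_{k,\eps,t}(\log d)$ samples and a running time whose exponent does not grow with $k$, and that needs no extra moments. It falls short of what one would most like, which is error $O(\sigma\eps^{1-1/t})$ from $\poly(k^t,\log d,1/\eps)$ samples under the $t$-th moment bound alone. We have neither proved nor refuted that statement. We also do not know whether the exponent of $k$ in Theorem~\ref{thm:main} is optimal for $q<2t$.

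For $q=2t$ the tradeoff is tight. Call $D$ \emph{subgaussian} if $(\E|\ip{u,X-\mu}|^p)^{1/p}\le2\sqrt p$ for all unit vectors $u$ and all $p\ge1$. No certifiability hypothesis is needed for this class, by \cite{DHPT25}.

\begin{theorem}[Sharp Sample Complexity for Subgaussian Distributions]\label{thm:sharp}
For every even $t\ge2$ there are $C_t,c_t>0$ with the following properties. Let $\eps\le c_t$, $1\le r\le k$, $d\ge\max\{k^3,C_t\}$ and $C_t\eps^{1-1/t}\le\delta\le1$, and put
\[
n^*=\frac{k\log d}{\delta^2}\,\max\Big\{1,\ \frac{k\eps^2}{r\delta^2}\Big\}^{t-1}.
\]
\begin{enumerate}[label=(\alph*)]
\item For every subgaussian $D$, error $\delta$ is achievable with probability $0.99$ from $n\ge C_tn^*$ samples in time $\poly(n)\,d^{O(rt)}$.
\item Suppose also that $t=2$ or $\delta\le c_t\eps^{1-1/(t-2)}$, and let $n=\lfloor c_tn^*\rfloor$. If $k\eps^2<64r\delta^2$, no estimator achieves this guarantee from $n$ samples. Otherwise, such an estimator would solve a testing problem (Problem~\ref{prob:test}) for which every polynomial of degree at most $c_tr\log d$ has advantage $O(d^{-1/12})$.
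\end{enumerate}
\end{theorem}

Degree $r\log d$ is the standard proxy for running time $d^{\Theta(r)}$ \cite{KWB19}. As $t$ varies, the ranges of $\delta$ in (b) cover the interval from $\eps^{1-o(1)}$ to $1$, apart from constant-factor windows around the values $\eps^{1-1/t}$. For example, the number of samples for error $\Theta_t(\eps^{1-1/t})$ is $\Theta_t(k^t\log(d)/r^{t-1}+k\log(d)/\eps^{2-2/t})$. Theorem~\ref{thm:sq} gives the corresponding SQ lower bound. Part (a) also holds for log-concave distributions with covariance at most $I$, by \cite{Sto26}.

\subsection{Overview of Techniques}

\paragraph{Pseudo-directions as seminorms.}
A pseudo-distribution over sparse unit vectors defines a seminorm $x\mapsto(\pE\ip{v,x}^t)^{1/t}$. Once this is observed, identifiability follows from the inequalities of H\"older and Minkowski, and the samples need not be variables of an SoS program. Our algorithm alternates between finding weights that minimize the largest $t$-th moment around the current center and moving the center to the weighted mean. To trade time for samples, we regard the projections on a net of $r$-sparse directions as new coordinates. This changes the sparsity from $k$ to $k/r$, and $\log d$ to $r\log d$.

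\paragraph{Truncation.}
Heavy tails force us to truncate coordinates, and truncation can increase the moments in sparse directions \cite{DKLP22}. We show that the increase comes only from monomials that are \emph{split}, meaning that they contain one coordinate above the truncation level and one below it. A moment of order $q>t$ makes their contribution polynomially small in the level. Without such a moment we draw the level at random from $J$ dyadic values, and the contribution is then $O(1/J)$.

\paragraph{Separating $k^t$ from $\eps$ and $\gamma$.}
The empirical $t$-th moments only have to be bounded within a constant factor, and we bound them in expectation. Talagrand's inequality on control by two points turns this into a bound that holds with probability $1-\gamma$ after $O(\log(1/\gamma))$ samples are deleted. The accuracy of the mean is a first-order question and costs only $k\log d$. This is why the terms of the sample complexity add.

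\paragraph{Lower bounds.}
We hide a univariate distribution along a random sparse direction. Its outliers sit at distance $\rho\approx\delta/\eps$ on both sides of the origin, with weights that cancel moment $t-1$. We then bound each Hermite coefficient separately. Passing to the $\chi^2$-divergence instead would lose a factor $e^{\Theta(\rho^2)}$.

\subsection{Prior and Related Work}

Efficient robust sparse mean estimation begins with \cite{BDLS17}. The closest work is \cite{DKKPP22}, whose sparsity axioms we use, along with its idea of bounding a polynomial on sparse vectors by its largest coefficient. It is remarked there that $\poly(t\log d)$ bounded moments of the coordinates would suffice. Chen, Sridharan and Steurer \cite{CSS24} extend that result to $\eps$ near $1/2$, still for light tails. We do not treat that regime. Certifiability is known for all subgaussian \cite{DHPT25} and all log-concave \cite{Sto26} distributions.

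Coordinatewise truncation was used for $t=2$ and $q=4$ in \cite{DKLP22}, and the recent fast algorithms of \cite{IP26} keep the fourth moment assumption. For sparse regression, Liu and Novikov \cite{LN24} combine truncation with an SoS filter under entrywise moments of order $2t$, using $O(k^t\log(d)/\eps^{t-1})$ samples. They also obtain the additive form $k^t\,\mathrm{polylog}(d)+k\log(d)/\eps^{2-2/t}$ for subexponential designs and $t\in\{2,4\}$.

Re-centering by semidefinite programming goes back to \cite{CDG19}, and our treatment of the mean follows the trimming argument of \cite{LM21}. Enumerating $r$ coordinates at a time is the idea behind subexponential algorithms for sparse PCA and sparse tensor PCA \cite{DKWB24,CdO21}.

Our lower bounds use the hidden-direction framework of \cite{DKS17}, and the polynomial correction on $[-1,1]$ used there and in \cite{DKKPP22}. The tolerance in the SQ bound of \cite{DKKPP22} contains a factor $e^{O(\delta^2/\eps^2)}$, which ours does not. For $t=2$ and polynomial time, reduction-based evidence for the rate $k^2\eps^2/\delta^4$ was given in \cite{BB20}.

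\subsection{Organization}

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:moments} shows that certifiably bounded moments survive truncation and sampling. Section~\ref{sec:alg} gives the algorithm and proves Theorems~\ref{thm:main}, \ref{thm:tradeoff} and~\ref{thm:notail}. Section~\ref{sec:lower} proves the lower bounds and Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.}
For a vector $y\in\R^N$ and a tuple $I=(j_1,\dots,j_t)$, write $y_I=y_{j_1}\cdots y_{j_t}$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ of a tensor are entrywise. The standard Gaussian density is $\phi$. The value of $C$ may change from line to line.

\paragraph{Probability Facts.}
The first two facts can be found in \cite{BLM13}. The first is the maximal form of Bernstein's inequality. The second combines symmetrization, the contraction principle and Bousquet's inequality.

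\begin{fact}\label{fact:max}
Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d.\ in $\R^K$, with $\|\xi\|_\infty\le B$ and every coordinate of second moment at most $V$. Then
\[
\E\Big\|\frac1n\sum_i\xi_i-\E\xi\Big\|_\infty\le C\Big(\sqrt{\frac{V\log(2K)}n}+\frac{B\log(2K)}n\Big).
\]
In particular, if the coordinates are nonnegative with means at most $a$, then $\E\|\frac1n\sum_i\xi_i\|_\infty\le C(a+B\log(2K)/n)$.
\end{fact}

\begin{fact}\label{fact:bousquet}
Let $Z,Z_1,\dots,Z_n$ be i.i.d.\ in $\R^N$, and let $\cC\subset\R^N$ be a bounded set with $\E\ip{c,Z}^2\le V$ for all $c\in\cC$. Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$ and $|\psi|\le B$, and let $\zeta_i$ be independent random signs. With probability at least $1-e^{-s}$,
\[
\sup_{c\in\cC}\Big|\frac1n\sum_i\psi(\ip{c,Z_i})-\E\psi(\ip{c,Z})\Big|\le C\Big(\E\sup_{c\in\cC}\Big|\frac1n\sum_i\zeta_i\ip{c,Z_i}\Big|+\sqrt{\frac{Vs}n}+\frac{Bs}n\Big).
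\]
\end{fact}

\begin{fact}[Control by Two Points {\cite[Theorem 3.1.1]{Tal95}}]\label{fact:tal}
Let $A$ be an event in a product probability space $\Omega^n$. For $x\in\Omega^n$, let $h(x)$ be the minimum over $y,y'\in A$ of $|\{i:x_i\notin\{y_i,y_i'\}\}|$. Then $\Pr[h\ge s]\le2^{-s}\Pr[A]^{-2}$.
\end{fact}

\subsection{SoS Preliminaries}

A \emph{degree-$\ell$ pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $\ell$, with $\pE1=1$ and $\pE f^2\ge0$ whenever $\deg f\le\ell/2$. It \emph{satisfies} the equation $g=0$ if $\pE[fg]=0$ whenever $\deg(fg)\le\ell$. Such functionals obey every inequality that has a degree-$\ell$ SoS proof from the equations they satisfy. They form the feasible set of a semidefinite program.

We do not track bit complexity. Each optimization step of our algorithm is a convex program of size $\poly(n)\,d^{O(rt)}$, and it only has to be solved up to a factor of two.

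\section{Certifiably Bounded Moments in Sparse Directions}\label{sec:moments}

\subsection{Definitions}

Following \cite{DKKPP22}, let $\cA_k$ be the system
\[
z_j^2=z_j,\qquad v_jz_j=v_j\quad(j\in[d]),\qquad \textstyle\sum_jz_j=k,\qquad\sum_jv_j^2=1 .
\]
A vector $v$ extends to a solution if and only if $v\in\cU_k$. Fix an even degree $\ell\ge 2t$ with $\ell=O(t)$, known to the algorithm.

\begin{definition}\label{def:cert}
A distribution $D$ with mean $\mu$ is \emph{$(\sigma,t)$-certifiably bounded in $k$-sparse directions} if every degree-$\ell$ pseudo-expectation satisfying $\cA_k$ has $\pE\,\E_{X\sim D}\ip{v,X-\mu}^t\le\sigma^t$.
\end{definition}

Write $f(v)=\E\ip{v,X-\mu}^t$. The hypothesis of \cite{DKKPP22} is an SoS proof of $f^2\le M^2$ from $\cA_k$. It implies Definition~\ref{def:cert} with $\sigma^t=M$, because $(\pE f)^2\le\pE f^2$. The definition also holds whenever $\sigma^t\|v\|_2^t-f(v)$ is a sum of squares.

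Fix $1\le r\le k$, and set $L=r\log(ed/r)$ and $R=2\sqrt{k/r}$.

\begin{lemma}[A Dictionary of $r$-sparse Vectors]\label{lem:dict}
One can compute in time $d^{O(r)}$ a matrix $U\in\R^{d\times N}$ with columns in $\cU_r$ and $\log(2N)\le CL$, such that every $v\in\cU_k$ equals $Uc$ for some $c$ with $\|c\|_1\le R$.
\end{lemma}
\begin{proof}
For each $S\subseteq[d]$ of size $r$, include as columns the normalizations of the nonzero points of $(4\sqrt r)^{-1}\mathbb Z^S$ that have norm at most $2$. By a volume bound there are $e^{O(r)}$ such points, so $N\le\binom dre^{O(r)}$.

Every unit vector supported on $S$ is within distance $1/4$ of a column supported on $S$. Applying this repeatedly to the remainder, any $x$ supported on $S$ is a combination of columns with coefficients of total size at most $\frac43\|x\|_2$. Cut the support of $v$ into at most $\lceil k/r\rceil$ blocks of size at most $r$. By Cauchy--Schwarz, $\|c\|_1\le\frac43\sqrt{\lceil k/r\rceil}\le R$.
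\end{proof}

\begin{definition}[Test Tensors]\label{def:tests}
Let $\cT$ be the set of symmetric tensors $T\in(\R^N)^{\otimes t}$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item the $N^{t/2}\times N^{t/2}$ flattening of $T$ is positive semidefinite;
\item $\|T\|_1\le R^t$;
\item $U^{\otimes t}T=\pE[v^{\otimes t}]$ for some degree-$\ell$ pseudo-expectation satisfying $\cA_k$.
\end{enumerate}
For $y\in\R^N$ put $\|y\|_T=\ip{T,y^{\otimes t}}^{1/t}$ and $\|y\|_\cT=\sup_{T\in\cT}\|y\|_T$.
\end{definition}

Maximizing a linear function over $\cT$ is a semidefinite program of size $d^{O(rt)}$. For the rest of this section, $X\sim D$ satisfies Definition~\ref{def:cert}, $\theta=U^\top\mu$, and $W=U^\top X-\theta$.

\begin{lemma}\label{lem:seminorm}
For every $T\in\cT$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\|\cdot\|_T$ is a seminorm. Every random vector $\xi$ satisfies $\E\|\xi\|_T^t\le R^t\max_j\E|\xi_j|^t$. In particular, $\|y\|_T\le R\|y\|_\infty$.
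\item $\E\|W\|_T^t\le\sigma^t$, and $\E|W_j|^t\le\sigma^t$ for all $j\in[N]$.
\end{enumerate}
Moreover, $\|x\|_{2,k}\le\|U^\top x\|_\cT$ for all $x\in\R^d$.
\end{lemma}
\begin{proof}
By (i), the form $F(y)=\ip{T,y^{\otimes t}}$ is nonnegative. Its second derivative in direction $h$ is $t(t-1)\ip{T,(y^{\otimes(t/2-1)}\otimes h)^{\otimes2}}$, which is also nonnegative by (i). So $F$ is convex, even and homogeneous, and $F^{1/t}$ is the gauge of the symmetric convex set $\{F\le1\}$. The bound in (a) follows from (ii) and $|\xi_I|\le\frac1t\sum_{j\in I}|\xi_j|^t$.

By (iii), $\|W\|_T^t=\pE\ip{v,X-\mu}^t$, which gives the first claim of (b). The second holds because the columns of $U$ lie in $\cU_k$, and evaluation at a solution of $\cA_k$ is a pseudo-expectation.

Finally, let $v=Uc\in\cU_k$ with $\|c\|_1\le R$. Then $T=c^{\otimes t}$ belongs to $\cT$, and $\|U^\top x\|_T=|\ip{v,x}|$.
\end{proof}

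\subsection{Truncation and Sampling}

Let $\lambda\in[\lambda_-,\lambda_+]$ be a random \emph{level}, independent of $X$. Define
\[
b_j=\mathbf 1(|W_j|>\lambda),\qquad Z_j=(1-b_j)W_j .
\]
Call a tuple $I\in[N]^t$ \emph{split} if the bits $(b_j)_{j\in I}$ are not all equal. Put $p=L/n$.

\begin{definition}[Admissible Level]\label{def:adm}
For $\alpha,\beta>0$, the level $\lambda$ is \emph{$(\alpha,\beta)$-admissible} if $\lambda_-\ge4\sigma$ and, for all $j$ and $I$,
\begin{gather}
\E\big[|W_I|\,\mathbf 1(I\text{ is split})\big]\le\beta^t,\qquad \E[\lambda^tb_j]\le\beta^t,\label{eq:adm1}\\
p\,\E Z_j^{2t}\le\beta^{2t},\qquad p\lambda_+^t\le\beta^t,\label{eq:adm2}\\
\E[|W_j|b_j]\le\alpha,\qquad p\lambda_+\le\alpha.\label{eq:adm3}
\end{gather}
\end{definition}

For an admissible level we use the notation
\begin{equation}\label{eq:params}
\begin{gathered}
s=\lceil\log_2(12/\gamma)\rceil,\qquad\beps=\eps+s/n,\qquad\sigma_*=\sigma+R\beta,\\
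\eta=\sigma_*\big(\eps^{1-1/t}+\sqrt{s/n}\big)+R\sigma\sqrt p+R\alpha .
\end{gathered}
\end{equation}
When $s\le n$ we have $\sigma_*\beps^{1-1/t}\le\eta$, since $1-1/t\ge1/2$.

\begin{lemma}[Truncation Preserves the Certificate]\label{lem:pop}
If $\lambda$ is $(\alpha,\beta)$-admissible, then $\E\|Z\|_T^t\le\sigma_*^t$ for all $T\in\cT$.
\end{lemma}
\begin{proof}
Comparing entries gives $W^{\otimes t}=Z^{\otimes t}+(W-Z)^{\otimes t}+E$, where $E_I=W_I\mathbf 1(I\text{ is split})$. Pair this identity with $T$ and drop the nonnegative term $\|W-Z\|_T^t$. By Lemma~\ref{lem:seminorm}(b) and \eqref{eq:adm1},
\[
\E\|Z\|_T^t\le\E\|W\|_T^t+\|T\|_1\|\E E\|_\infty\le\sigma^t+R^t\beta^t\le\sigma_*^t.\qedhere
\]
\end{proof}

The algorithm does not know $\theta$, so it cannot compute $Z$. The next lemma therefore lets the large entries be replaced by arbitrary bounded values.

\begin{lemma}[Sampling]\label{lem:sample}
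Let $\lambda$ be $(\alpha,\beta)$-admissible, let $(W_i,\lambda_i)_{i\le n}$ be i.i.d.\ copies of $(W,\lambda)$, and assume $\beps\le1/2$. With probability at least $1-2\gamma/3$ there is a set $G\subseteq[n]$, with $|G|\ge n-s$, that has the following property. Let $H\subseteq G$ satisfy $|H|\ge(1-\beps)n$. For $i\in H$, let $\widetilde W_i$ be any vector with $\widetilde W_{ij}=W_{ij}$ when $|W_{ij}|\le\lambda_i$, and $|\widetilde W_{ij}|\le3\lambda_i$ otherwise. Then
\[
\sup_{T\in\cT}\Big(\frac1{|H|}\sum_{i\in H}\|\widetilde W_i\|_T^t\Big)^{1/t}\le C\sigma_*
\qquad\text{and}\qquad
\Big\|\frac1{|H|}\sum_{i\in H}\widetilde W_i\Big\|_\cT\le C\eta .
\]
\end{lemma}
\begin{proof}
Define $Z_i$ and $b_i$ from $(W_i,\lambda_i)$ as above.

\emph{Step 1: the set $G$.} For $S\subseteq[n]$ let
\[
F_1(S)=\sup_{T\in\cT}\frac1n\sum_{i\in S}\|Z_i\|_T^t,\qquad
F_2(S)=\max_j\frac1n\sum_{i\in S}\lambda_i^tb_{ij},\qquad
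F_3(S)=\max_j\frac1n\sum_{i\in S}\lambda_ib_{ij}.
\]
Apply Fact~\ref{fact:max} to $Z^{\otimes t}$. It has $N^t$ entries, each bounded by $\lambda_+^t$ and of second moment at most $\max_j\E Z_j^{2t}$. With Lemma~\ref{lem:pop} and \eqref{eq:adm2}, this gives
\[
\E F_1([n])\le\sigma_*^t+R^t\,\E\Big\|\frac1n\sum_iZ_i^{\otimes t}-\E Z^{\otimes t}\Big\|_\infty\le\sigma_*^t+CtR^t\beta^t\le(C\sigma_*)^t .
\]
The second part of Fact~\ref{fact:max}, with \eqref{eq:adm1}--\eqref{eq:adm3} and $\lambda b_j\le|W_j|b_j$, gives $\E F_2([n])\le C\beta^t$ and $\E F_3([n])\le C\alpha$.

Let $A$ be the event that each of the three quantities is at most six times its bound. By Markov's inequality, $\Pr[A]\ge1/2$. By Fact~\ref{fact:tal}, except with probability $4\cdot2^{-s}\le\gamma/3$, there is a set $G$ of at least $n-s$ indices on each of which our sample agrees with one of two fixed samples in $A$. Each $F_a$ is a supremum of sums of nonnegative terms. Hence $F_a(G)$ is at most the sum of the values of $F_a([n])$ on those two samples, and for a universal $C_1\ge1$,
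\begin{equation}\label{eq:G}
F_1(G)\le(C_1\sigma_*)^t,\qquad F_2(G)\le C\beta^t,\qquad F_3(G)\le C\alpha .
\end{equation}

\emph{Step 2: moments.} Write $\widetilde W_i=Z_i+\xi_i$, so that $|\xi_{ij}|\le3\lambda_ib_{ij}$. Lemma~\ref{lem:seminorm}(a) and \eqref{eq:G} give
\begin{equation}\label{eq:xi}
\frac1n\sum_{i\in H}\|\xi_i\|_T^t\le(3R)^tF_2(G)\le(CR\beta)^t,\qquad
\Big\|\frac1n\sum_{i\in H}\xi_i\Big\|_\cT\le3RF_3(G)\le CR\alpha .
\end{equation}
The first claim follows from Minkowski's inequality, \eqref{eq:G}, \eqref{eq:xi} and $|H|\ge n/2$.

\emph{Step 3: the mean.} Let $\cC$ be the set of $c\in\R^N$ for which some $T\in\cT$ satisfies $|\ip{c,y}|\le\|y\|_T$ for all $y$. By the Hahn--Banach theorem, $\|y\|_\cT=\sup_{c\in\cC}\ip{c,y}$. By Lemmas~\ref{lem:seminorm}(a) and~\ref{lem:pop}, every $c\in\cC$ has $\|c\|_1\le R$ and $\E|\ip{c,Z}|^t\le\sigma_*^t$.

Put $B=C_1\sigma_*\beps^{-1/t}$, and let $\psi$ be the nearest-point map onto $[-B,B]$. Then $|x-\psi(x)|\le|x|^t/B^{t-1}$, and
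\[
(C_1\sigma_*)^t/B^{t-1}=\beps B\le C_1\eta .
\]
Since $\E W=0$, condition \eqref{eq:adm3} gives $\|\E Z\|_\infty\le\alpha$. Therefore $\E\psi(\ip{c,Z})\le R\alpha+\beps B$ for all $c\in\cC$. By Fact~\ref{fact:max} and \eqref{eq:adm3},
\[
\E\sup_{c\in\cC}\Big|\frac1n\sum_i\zeta_i\ip{c,Z_i}\Big|\le R\,\E\Big\|\frac1n\sum_i\zeta_iZ_i\Big\|_\infty\le CR(\sigma\sqrt p+\alpha).
\]
Now apply Fact~\ref{fact:bousquet} with $V=\sigma_*^2$, noting that $Bs/n\le\beps B$. Except with probability $e^{-s}\le\gamma/3$,
\[
\sup_{c\in\cC}\frac1n\sum_{i=1}^n\psi(\ip{c,Z_i})\le C\eta .
\]
On this event, every $c\in\cC$ satisfies
\[
\frac1n\sum_{i\in H}\ip{c,Z_i}\le\frac1n\sum_{i=1}^n\psi(\ip{c,Z_i})+\frac{n-|H|}nB+\frac{F_1(G)}{B^{t-1}}\le C\eta+2\beps B\le C\eta .
\]
Together with \eqref{eq:xi} and $|H|\ge n/2$, this proves the second claim.
\end{proof}

\section{Robust Sparse Mean Estimation with Unknown Covariance}\label{sec:alg}

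All our upper bounds come from Algorithm~\ref{alg:main}, with different choices of the level. Given points $y_1,\dots,y_n\in\R^N$, a center $x\in\R^N$ and weights $w$, define
\[
\cW=\Big\{w\in\R^n:\ \sum_iw_i=1,\ \ 0\le w_i\le\tfrac1{(1-\beps)n}\Big\},\qquad
\Phi_x(w)=\sup_{T\in\cT}\Big(\sum_iw_i\|y_i-x\|_T^t\Big)^{1/t}.
\]
The function $\Phi_x^t$ is convex in $w$, and it is evaluated by semidefinite programming.

\begin{algorithm}[ht]
\caption{Robust Sparse Mean Estimation}\label{alg:main}
\begin{algorithmic}[1]
\Require Points $X_1',\dots,X_n'\in\R^d$, parameters $\eps,\gamma,k,t,r$, and the law of a level $\lambda$.
\State Let $a\in\R^N$ be the coordinatewise median of the points $U^\top X_i'$.
\State Draw independent levels $\lambda_1,\dots,\lambda_n$.
\State Let $y_i$ be $U^\top X_i'$ with its $j$-th coordinate clipped to $[a_j-2\lambda_i,\ a_j+2\lambda_i]$, for every $j$.
\State $x\gets a$.
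\For{$\lceil\log_2n\rceil$ rounds}
\State Find $w\in\cW$ minimizing $\Phi_x(w)$ up to a factor of two, and set $x\gets\sum_iw_iy_i$.
\EndFor
\State \Return $\widehat\mu\in\R^d$ minimizing $\|x-U^\top\widehat\mu\|_\cT$ up to a factor of two.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Let $D$ satisfy Definition~\ref{def:cert}, let $\lambda$ be $(\alpha,\beta)$-admissible, and let $n\ge C(L+\log(1/\gamma))$. On an $\eps$-corrupted sample, Algorithm~\ref{alg:main} runs in time $\poly(n)\,d^{O(rt)}$. With probability $1-\gamma$ it outputs $\widehat\mu$ with $\|\widehat\mu-\mu\|_{2,k}\le C\eta$, where $\eta$ is given by \eqref{eq:params}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:alg}}

The bound on $n$ ensures that $\beps\le1/144$. Index each input point by the original sample that it equals or replaces. The levels are drawn after the adversary acts, so the pairs $(W_i,\lambda_i)$ formed from the original samples are i.i.d.

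\paragraph{The median.}
By Chebyshev's inequality, $\Pr[|W_j|>4\sigma]\le1/16$. By Hoeffding's inequality and a union bound over $j\in[N]$, except with probability $\gamma/3$, each coordinate has $|W_{ij}|>4\sigma$ for at most $n/4$ indices $i$. In that case more than half of the input points are within $4\sigma$ of $\theta$ in coordinate $j$. Thus
\begin{equation}\label{eq:median}
\|a-\theta\|_\infty\le4\sigma\le\lambda_- .
\end{equation}

\paragraph{The inliers.}
Assume \eqref{eq:median} and the event of Lemma~\ref{lem:sample}. Let $H$ be the set of uncorrupted indices in $G$, so that $|H|\ge(1-\beps)n$. Fix $i\in H$. If $|W_{ij}|\le\lambda_i$, then coordinate $j$ is not clipped. In every case $|y_{ij}-\theta_j|\le3\lambda_i$. So Lemma~\ref{lem:sample} applies to $\widetilde W_i=y_i-\theta$. Let $w^H\in\cW$ be uniform on $H$, and let $\bar y=\sum_iw_i^Hy_i$. Then
\begin{equation}\label{eq:good}
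\Phi_\theta(w^H)\le C\sigma_*,\qquad\|\bar y-\theta\|_\cT\le C\eta .
\end{equation}

\paragraph{One round.}
Let $x$ be the current center, let $\Delta=\|x-\theta\|_\cT$, and let $w$ be the weights found. By Minkowski's inequality, $\Phi_x(w^H)\le C\sigma_*+\Delta$. Hence $\Phi_x(w)\le2(C\sigma_*+\Delta)$.

Let $w^+$ and $w^-$ be the positive and negative parts of $w-w^H$. They have the same total mass, which is
\[
\sum_i\max\{w_i,w_i^H\}-1\le\frac1{1-\beps}-1\le2\beps .
\]
The new center $x'$ therefore satisfies $x'-\bar y=\sum_iw_i^+(y_i-x)-\sum_iw_i^-(y_i-x)$. Since $w^+\le w$ and $w^-\le w^H$, the triangle inequality and H\"older's inequality give
\[
\|x'-\bar y\|_\cT\le(2\beps)^{1-1/t}\big(\Phi_x(w)+\Phi_x(w^H)\big)\le6\beps^{1-1/t}(C\sigma_*+\Delta).
\]
We have $6\beps^{1-1/t}\le6\sqrt{\beps}\le1/2$ and $\sigma_*\beps^{1-1/t}\le\eta$. With \eqref{eq:good}, this shows that $\|x'-\theta\|_\cT\le\Delta/2+C\eta$.

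\paragraph{The output.}
Initially $\Delta\le4R\sigma$ by \eqref{eq:median}. Since $\eta\ge R\sigma/\sqrt n$, after $\lceil\log_2n\rceil$ rounds we have $\|x-\theta\|_\cT\le C\eta$. The vector $\mu$ is a candidate in the last step, so $\|x-U^\top\widehat\mu\|_\cT\le2\|x-\theta\|_\cT$. By Lemma~\ref{lem:seminorm},
\[
\|\widehat\mu-\mu\|_{2,k}\le\|U^\top\widehat\mu-\theta\|_\cT\le3\|x-\theta\|_\cT\le C\eta .
\]
The algorithm solves $O(\log n)$ convex programs, each of size $\poly(n)\,d^{O(rt)}$. \qed

\subsection{A Fixed Level: Proofs of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The columns of $U$ lie in $\cU_r$, so $\E|W_j|^q\le\nu^q$. Take
\[
\lambda=4\nu p^{-1/q},\qquad\beta=4\nu p^{1/t-1/q},\qquad\alpha=4\nu p^{1-1/q}.
\]
Then $\lambda\ge4\sigma$, $p\lambda^t=\beta^t$ and $p\lambda=\alpha$. For $0\le m\le q$,
\[
\E[|W_j|^mb_j]\le\nu^q\lambda^{m-q}\le\nu^mp^{1-m/q}.
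\]
The case $m=1$ gives \eqref{eq:adm3}. The case $m=t$ gives \eqref{eq:adm1}, because $\lambda^tb_j\le|W_j|^tb_j$, a split tuple has $|W_I|\le\sum_{j\in I}|W_j|^tb_j$, and $t\le4^t$. Since $q\le2t$, we also have $p\,\E Z_j^{2t}\le p\lambda^{2t-q}\nu^q\le\beta^{2t}$, which is \eqref{eq:adm2}.

So the level is admissible, and Theorem~\ref{thm:alg} applies. We have $R\alpha=R\beta p^{1-1/t}\le\sigma_*\sqrt p$ and $R^2p=4k\log(ed/r)/n$. Substituting these in \eqref{eq:params} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tradeoff} with $r=1$. The first term in the bound on $n$ gives $\nu\sqrt k\,(L/n)^{1/t-1/q}\le\sigma$. The second makes both square roots at most $\eps^{1-1/t}$.
\end{proof}

\subsection{A Random Level: Proof of Theorem~\ref{thm:notail}}

\emph{Part (a).} Take $r=1$, so that $R=2\sqrt k$, and let $J=\lceil R^t\rceil$. For $C$ large enough, the bound on $n$ implies
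\begin{equation}\label{eq:psmall}
p\le\eps\,(2^{J+1}R^3)^{-t}.
\end{equation}
Put $\lambda_+=\sigma p^{-1/t}R^{-2}$, and let $\lambda$ be uniform on $\{2^{-i}\lambda_+:0\le i<J\}$. By \eqref{eq:psmall}, $\lambda_-\ge4R\sigma\eps^{-1/t}\ge4\sigma$. We check admissibility with $\beta=2\sigma/R$ and $\alpha=\sigma\eps^{1-1/t}/R$.

Fix $W$ and a tuple $I$, and let $w_{\max}=\max_{j\in I}|W_j|$. If $I$ is split at level $\lambda$, then $\lambda<w_{\max}$ and some coordinate in $I$ has size at most $\lambda$. Hence $|W_I|\le\lambda w_{\max}^{t-1}$. The possible levels below $w_{\max}$ sum to at most $2w_{\max}$, so
\[
\E\big[|W_I|\mathbf 1(I\text{ is split})\big]\le\frac{2\,\E w_{\max}^t}J\le\frac{2t\sigma^t}{R^t}\le\beta^t .
\]
In the same way, $\E[\lambda^tb_j]\le2\E|W_j|^t/J\le\beta^t$. This proves \eqref{eq:adm1}.

Next, $p\lambda_+^t=\sigma^tR^{-2t}\le\beta^t$ and $p\,\E Z_j^{2t}\le p\lambda_+^t\sigma^t\le\beta^{2t}$, which is \eqref{eq:adm2}. Finally, $\E[|W_j|b_j]\le\sigma^t/\lambda_-^{t-1}\le\alpha$ and $p\lambda_+=\sigma p^{1-1/t}R^{-2}\le\alpha$, which is \eqref{eq:adm3}.

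Here $\sigma_*=3\sigma$, and the second term in the bound on $n$ gives $\eta=O(\sigma\eps^{1-1/t})$. Theorem~\ref{thm:alg} completes the proof of (a).

\emph{Part (b).} The univariate polynomial $\frac{t'}t\sigma^{t'-t}y^t+(1-\frac{t'}t)\sigma^{t'}-y^{t'}$ is nonnegative by the AM--GM inequality, so it is a sum of squares. Substitute $y=\ip{v,X-\mu}$ and apply $\pE\,\E$. This shows that $D$ is $(\sigma,t')$-certifiably bounded in $k$-sparse directions, at the same degree $\ell$. Now apply Theorem~\ref{thm:main} at order $t'$, with $q=\min\{t,2t'\}$ and $\nu=\sigma$. \qed

\section{Low-Degree and Statistical Query Lower Bounds}\label{sec:lower}

In this section, $C_t$ and $c_t$ denote positive constants that depend only on $t$.

\subsection{The Hard Distribution}

Let $\mathrm{He}_j$ be the probabilists' Hermite polynomials, and let $g\sim\cN(0,1)$. Recall that $\E\,\mathrm{He}_j(g+x)=x^j$, and that the functions $\mathrm{He}_j/\sqrt{j!}$ form an orthonormal basis of $L_2(\phi)$.

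\begin{lemma}\label{lem:hard}
Let $\rho\ge1$ and $\eps\rho^{t-2}\le c_t$. There are densities $Q_1,Q_2$ on $\R$ and a number $\delta_0\ge2\eps\rho/3$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $Q_1$ has mean $-\delta_0$, and $Q_1(x)\le2\phi(x+\delta_0)$ for all $x$.
\item Let $A=(1-\eps)Q_1+\eps Q_2$ and $a_j=\E_A[\mathrm{He}_j]/\sqrt{j!}$. For $0\le x\le1$,
\[
\chi(x):=\sum_{j\ge1}a_j^2x^j\le C_t\,\eps^2(\rho^2x)^te^{4\rho^2x}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $t=2$, let $\xi=\rho$. If $t\ge4$, let $\xi=\rho$ with probability $2^{t-1}/(2^{t-1}+1)$ and $\xi=-2\rho$ otherwise, so that $\E\xi^{t-1}=0$. In both cases $2\rho/3\le\E\xi\le\rho$. Let $Q_2$ be the density of $\xi+g$, and put $\delta_0=\eps\,\E\xi/(1-\eps)\le\rho$.

The mixture $(1-\eps)\cN(-\delta_0,1)+\eps Q_2$ has Hermite moments
\[
\kappa_j=(1-\eps)(-\delta_0)^j+\eps\,\E\xi^j .
\]
They satisfy $\kappa_1=0$ and $|\kappa_j|\le2\eps(2\rho)^j$ for $j\ge1$. If $t\ge4$, then $\delta_0\le2\eps\rho\le1$ and $|\kappa_{t-1}|\le\delta_0\le2\eps\rho^{t-2}$. Thus $|\kappa_j|\le2^t\eps\rho^{t-2}$ for all $1\le j<t$.

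There is a unique polynomial $h$ of degree less than $t$ with $\int_{-1}^1h=0$ and $\int_{-1}^1h\,\mathrm{He}_j=-\kappa_j$ for $1\le j<t$. It depends linearly on $\kappa_1,\dots,\kappa_{t-1}$, so $|h|\le C_t\eps\rho^{t-2}$ on $[-1,1]$. For $t=2$ it is zero. Define
\[
Q_1(x)=\phi(x+\delta_0)+\frac{h(x)\mathbf 1(|x|\le1)}{1-\eps}.
\]
If $t\ge4$ and $c_t$ is small, then on $[-1,1]$ the second term has size at most $\phi(2)\le\phi(x+\delta_0)$. Also $\int_{-1}^1xh(x)\,dx=-\kappa_1=0$. So $Q_1$ is a density satisfying (a).

By construction, $a_j=0$ for $1\le j<t$. For $j\ge t$ we have $a_j=\kappa_j/\sqrt{j!}+h_j$, where $h_j$ are the Hermite coefficients of $h\mathbf 1_{[-1,1]}/\phi$. By Parseval's identity, $\sum_jh_j^2=\int_{-1}^1h^2/\phi\le C_t\eps^2\rho^{2t-4}$. Therefore
\[
\chi(x)\le8\eps^2\sum_{j\ge t}\frac{(4\rho^2x)^j}{j!}+C_t\eps^2\rho^{2t-4}x^t\le C_t\eps^2(\rho^2x)^te^{4\rho^2x}.\qedhere
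\]
\end{proof}

For a density $Q$ on $\R$ and a unit vector $v$, let $P_{Q,v}$ have law $Q$ along $v$ and be an independent standard Gaussian on $v^\perp$.

\begin{problem}[Sparse Hidden Direction]\label{prob:test}
Let $S$ be a uniformly random $k$-subset of $[d]$, and let $v=\mathbf 1_S/\sqrt k$. Distinguish $H_0:\cN(0,I_d)$ from $H_1:P_{A,v}$, where $A$ is given by Lemma~\ref{lem:hard}.
\end{problem}

Under $H_1$ the data follow $(1-\eps)P_{Q_1,v}+\eps P_{Q_2,v}$. The inlier distribution $P_{Q_1,v}$ has the $k$-sparse mean $-\delta_0v$, and its density is at most twice that of $\cN(-\delta_0v,I_d)$. It is therefore subgaussian. An estimator with error at most $\eps\rho/4<\delta_0/2$ solves Problem~\ref{prob:test}, by comparing $\|\widehat\mu\|_{2,k}$ with $\delta_0/2$.

Let $\mathcal L_v$ be the likelihood ratio of $P_{A,v}$ with respect to $\cN(0,I_d)$, and let $S',v'$ be an independent copy of $S,v$. Put $\Lambda=\log(d/k^2)$. Hermite orthogonality and a union bound over the $m$-subsets of $S$ give
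\begin{equation}\label{eq:corr}
\E_{H_0}[(\mathcal L_v-1)(\mathcal L_{v'}-1)]=\chi\big(|S\cap S'|/k\big),\qquad
\Pr[|S\cap S'|=m]\le\binom km\Big(\frac kd\Big)^m\le e^{-m\Lambda}.
\end{equation}
Fix $r\ge1$ with $r\rho^2\le k$, and let $\chi_0=C_t\eps^2(r\rho^2/k)^t$, with the constant of Lemma~\ref{lem:hard}(b). That lemma gives
\begin{equation}\label{eq:chi}
\chi(m/k)\le\chi_0\,u^te^{4u},\qquad\text{where }u=m/r .
\end{equation}

\subsection{Low-Degree Polynomial Tests}

The \emph{advantage} of a function $f$ of $n$ samples is $|\E_{H_1}f-\E_{H_0}f|/\sqrt{\Var_{H_0}f}$.

\begin{theorem}\label{thm:lowdeg}
Let $d\ge4k^2$, $\rho\ge1$, $\eps\rho^{t-2}\le c_t$ and $1\le r\le k/\rho^2$. Suppose that
\[
n\le c_t\,\frac{r\Lambda}{\eps^2}\Big(\frac k{r\rho^2}\Big)^t .
\]
Then every polynomial of degree at most $r\Lambda/(4t+16)$ has advantage at most $(2k/\sqrt d)^{1/2}$ in Problem~\ref{prob:test}.
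\end{theorem}
\begin{proof}
Choose $c_t$ so that $n\chi_0\le r\Lambda/(4e^4)$, and let $K=\lfloor r\Lambda/(4t+16)\rfloor$. A polynomial of degree at most $K$ is a sum of functions that each depend on at most $K$ samples. The orthogonal projection of $\prod_i\mathcal L_v(x_i)-1$ onto the span of such functions is $\sum_{1\le|I|\le K}\prod_{i\in I}(\mathcal L_v(x_i)-1)$, where $I$ ranges over subsets of $[n]$. Average over $v$ and use Cauchy--Schwarz and \eqref{eq:corr}. The squared advantage is then at most
\[
\E_{S,S'}\sum_{j=1}^K\binom nj\chi\big(|S\cap S'|/k\big)^j\ \le\ \sum_{m=1}^ke^{-m\Lambda}\sum_{j=1}^K\frac{x_m^j}{j!},\qquad x_m:=n\chi(m/k).
\]
We claim that each inner sum is at most $e^{m\Lambda/2}$.

If $m\le r$, then \eqref{eq:chi} gives $x_m\le n\chi_0e^4u\le m\Lambda/4$, and the inner sum is at most $e^{x_m}$. If $m>r$, let $y=u^te^{4u}$, so that $1\le y\le e^{(t+4)u}$. Then
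\[
\sum_{j\le K}\frac{x_m^j}{j!}\le y^Ke^{x_m/y}\le\exp\big((t+4)uK+n\chi_0\big)\le e^{m\Lambda/2}.
\]
This proves the claim. The squared advantage is thus at most $\sum_{m\ge1}(k/\sqrt d)^m\le2k/\sqrt d$.
\end{proof}

\subsection{Statistical Queries}

A query of tolerance $\tau$ is a function $f:\R^d\to[-1,1]$, and its answer is any number within $\tau$ of the expectation of $f$.

\begin{theorem}\label{thm:sq}
Let $\Lambda\ge2t+8$, $\rho\ge1$, $\eps\rho^{t-2}\le c_t$ and $1\le r\le k/\rho^2$. An SQ algorithm that solves Problem~\ref{prob:test} with probability $2/3$ under each hypothesis either makes $\Omega((d/k^2)^{r/4})$ queries or uses a tolerance below $C_t\,\eps\,(r\rho^2/k)^{t/2}$.
\end{theorem}
\begin{proof}
By \eqref{eq:chi}, we have $\chi(m/k)\le e^4\chi_0$ for $m\le r$, and $\chi(m/k)\le\chi_0e^{m\Lambda/2}$ for $m>r$. Fix a query $f$ whose tolerance satisfies $\tau^2\ge2e^4\chi_0$. Let $V$ be the set of $v$ for which the expectation of $f$ under $P_{A,v}$ exceeds its null expectation by more than $\tau$, and let $\pi=\Pr[v\in V]$. By Cauchy--Schwarz and \eqref{eq:corr},
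\[
\pi^2\tau^2\le\E_{H_0}\Big(\E_v\big[\mathbf 1_V(v)(\mathcal L_v-1)\big]\Big)^2\le e^4\chi_0\pi^2+\chi_0\sum_{m>r}e^{-m\Lambda/2}\le e^4\chi_0\pi^2+2\chi_0e^{-r\Lambda/2}.
\]
Hence $\pi\le e^{-r\Lambda/4}/4$. The same bound holds for $-f$.

Now answer every query with its null expectation. For any fixed random bits of the algorithm, the first $Q$ answers are also valid under $H_1$, except with probability $Qe^{-r\Lambda/4}/2$ over $v$. To succeed with probability $2/3$ under both hypotheses, the algorithm therefore needs $Q\ge\frac23e^{r\Lambda/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\emph{Part (a).} By \cite[Theorem 1.6]{DHPT25}, the polynomial $(Ct)^{t/2}\|v\|_2^t-\E\ip{v,X-\mu}^t$ is a sum of squares for every subgaussian distribution. So Theorem~\ref{thm:tradeoff} applies with $q=2t$, $\sigma=\nu=O(\sqrt t)$ and $\gamma=0.01$. Using $L\le n$ and $L=O(r\log d)$, its error is at most
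\[
C_t\Big(\eps^{1-1/t}+\eps^{1-1/t}\sqrt{\frac kr}\Big(\frac{r\log d}n\Big)^{\frac1{2t}}+\sqrt{\frac{k\log d}n}\Big).
\]
Each of the three terms is at most $\delta/3$ when $\delta\ge C_t\eps^{1-1/t}$ and $n\ge C_tn^*$, after enlarging $C_t$. (For log-concave distributions with covariance at most $I$, \cite[Corollary 1.5]{Sto26}\footnote{This is the statement that every log-concave distribution is certifiably hypercontractive: $(Ct)^t(v^\top\Sigma v)^{t/2}-\E\ip{v,X-\mu}^t$ is a sum of squares for every even $t$.} gives $\sigma=\nu=O(t)$, and the same argument applies.)

\emph{Part (b).} Suppose first that $k\eps^2<64r\delta^2$. Then $n^*\le64^{t-1}k\log(d)/\delta^2$. Estimating the $k$-sparse mean of $\cN(\mu,I_d)$ to $\ell_2$-error $3\delta$ requires $\Omega(k\log(d/k)/\delta^2)$ samples even without outliers, by Fano's inequality \cite[Chapter 15]{Wai19}. Since $d\ge k^3$, the claim follows.

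Otherwise, take Problem~\ref{prob:test} with contamination rate $\eps/2$ and $\rho=8\delta/\eps$. The assumptions give $\rho\ge1$, $r\rho^2\le k$, and the upper bound on $\eps\rho^{t-2}$ required by Lemma~\ref{lem:hard}. Also $\Lambda\ge\frac13\log d$, and
\[
n^*=\frac{r\log d}{\eps^2}\Big(\frac{k\eps^2}{r\delta^2}\Big)^t=64^t\,\frac{r\log d}{\eps^2}\Big(\frac k{r\rho^2}\Big)^t .
\]
So Theorem~\ref{thm:lowdeg} applies to $n=\lfloor c_tn^*\rfloor$ samples and degree $c_tr\log d$. It bounds the advantage by $(2k/\sqrt d)^{1/2}=O(d^{-1/12})$.

Finally, $n$ samples from $P_{A,v}$ form an $\eps$-corrupted sample from $P_{Q_1,v}$, except with probability $e^{-\eps n/6}$. This is at most $0.01$ for $d\ge C_t$, because $n^*\ge\log(d)/\eps^2$. Since $\delta=(\eps/2)\rho/4$, an estimator with error $\delta$ solves the testing problem. \qed

\begin{thebibliography}{DKKLMS16}
\small
\bibitem[BB20]{BB20} M.~Brennan and G.~Bresler. Reducibility and statistical-computational gaps from secret leakage. In \emph{COLT}, 2020.
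\bibitem[BDLS17]{BDLS17} S.~Balakrishnan, S.~S. Du, J.~Li, and A.~Singh. Computationally efficient robust sparse estimation in high dimensions. In \emph{COLT}, 2017.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[CDG19]{CDG19} Y.~Cheng, I.~Diakonikolas, and R.~Ge. High-dimensional robust mean estimation in nearly-linear time. In \emph{SODA}, 2019.
\bibitem[CdO21]{CdO21} D.~Choo and T.~d'Orsi. The complexity of sparse tensor PCA. In \emph{NeurIPS}, 2021.
\bibitem[CSS24]{CSS24} H.~Chen, D.~N. Sridharan, and D.~Steurer. Outlier-robust mean estimation near the breakdown point via sum-of-squares. arXiv:2411.14305, 2024.
\bibitem[DHPT25]{DHPT25} I.~Diakonikolas, S.~B. Hopkins, A.~Pensia, and S.~Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. In \emph{STOC}, 2025. arXiv:2410.21194.
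\bibitem[DKKLMS16]{DKKLMS16} I.~Diakonikolas, G.~Kamath, D.~M. Kane, J.~Li, A.~Moitra, and A.~Stewart. Robust estimators in high dimensions without the computational intractability. In \emph{FOCS}, 2016.
\bibitem[DKKPP22]{DKKPP22} I.~Diakonikolas, D.~M. Kane, S.~Karmalkar, A.~Pensia, and T.~Pittas. Robust sparse mean estimation via sum of squares. In \emph{COLT}, 2022. arXiv:2206.03441.
\bibitem[DKLP22]{DKLP22} I.~Diakonikolas, D.~M. Kane, J.~C.~H. Lee, and A.~Pensia. Outlier-robust sparse mean estimation for heavy-tailed distributions. In \emph{NeurIPS}, 2022. arXiv:2211.16333.
\bibitem[DKS17]{DKS17} I.~Diakonikolas, D.~M. Kane, and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{FOCS}, 2017.
\bibitem[DKWB24]{DKWB24} Y.~Ding, D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. Subexponential-time algorithms for sparse PCA. \emph{Foundations of Computational Mathematics}, 24, 2024.
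\bibitem[HL18]{HL18} S.~B. Hopkins and J.~Li. Mixture models, robustness, and sum of squares proofs. In \emph{STOC}, 2018.
\bibitem[IP26]{IP26} G.~Iakovidis and A.~Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701, 2026.
\bibitem[KSS18]{KSS18} P.~K. Kothari, J.~Steinhardt, and D.~Steurer. Robust moment estimation and improved clustering via sum of squares. In \emph{STOC}, 2018.
\bibitem[KWB19]{KWB19} D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.
\bibitem[LM21]{LM21} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Annals of Statistics}, 49, 2021.
\bibitem[LN24]{LN24} C.-H. Liu and G.~Novikov. Robust sparse regression with non-isotropic designs. arXiv:2410.23937, 2024.
\bibitem[LRV16]{LRV16} K.~A. Lai, A.~B. Rao, and S.~Vempala. Agnostic estimation of mean and covariance. In \emph{FOCS}, 2016.
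\bibitem[Sto26]{Sto26} A.~Storozhenko. On the SoS certifiability of log-concave distributions. arXiv:2609.30105, 2026.
\bibitem[Tal95]{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81, 1995.
\bibitem[Wai19]{Wai19} M.~J. Wainwright. \emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}. Cambridge University Press, 2019.
\end{thebibliography}

\end{document}
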